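\documentclass[a4paper]{article}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\title{A short proof of the Nozaki--Suda bound on $s$-distance sets with strength $t$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $s$-distance set is a finite set in which exactly $s$ nonzero distances occur, and its
strength is the largest $t$ for which it is a $t$-design.
Nozaki and Suda showed that the strength can be used to lower the absolute bound of
Delsarte, Goethals and Seidel for $s$-distance sets in a sphere, or in any
two-point-homogeneous space.
Their proof compares the eigenspaces of several matrices attached to the set.

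In this paper, we prove their theorem in full generality by one computation of an inner
product. It shows that the linearly independent functions which give the absolute bound
remain independent when certain spherical harmonics are added to them.
The known bounds for antipodal sets follow in the same way.
\end{abstract}

\section{Introduction}
Delsarte, Goethals and Seidel \cite{DGS} related two parameters of a finite subset $X$ of the
unit sphere $S^{m-1}$. One is the number $s$ of distances between distinct points of $X$.
The other is the strength, that is, the largest $t$ such that every polynomial of degree at
most $t$ has the same mean on $X$ as on $S^{m-1}$.
Write $h_k$ for the dimension of the space of spherical harmonics of degree $k$.
They proved that $t\leq 2s$, and obtained the absolute bound
\begin{equation}\label{absolute}
|X|\leq h_0+h_1+\cdots+h_s.
\end{equation}

For $s=t=2$, the term $h_1$ can be dropped, by work of Cameron, Goethals and Seidel
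\cite{CGS} and of Neumaier \cite{Neumaier} on strongly regular graphs.
Nozaki and Suda \cite{NS} extended this to every $s$ and to two-point-homogeneous spaces.
Let $f_0,\ldots,f_s$ be the coefficients of the annihilator polynomial of $X$ with respect to
the zonal spherical functions (see Section~\ref{prelim}).
Their main theorem \cite[Theorem~3.5]{NS} states that an $s$-distance set with strength
$2s-i$, where $2\leq i\leq 2s$, satisfies
\begin{equation}\label{NSbound}
|X|\leq \sum_{k=0}^{s-i}h_k
+\sum_{\substack{\max\{s-i+1,0\}\leq k\leq \lfloor s-i/2\rfloor\\ f_k=1/|X|}}h_k
+\sum_{k=\lfloor s-i/2\rfloor+1}^{s}h_k,
\end{equation}
an empty sum being zero. For $2\leq i\leq s+1$, they deduced
\begin{equation}\label{NScor}
|X|\leq\sum_{k=0}^s h_k-h_{s-i+1}.
\end{equation}
(The bound for $Q$-polynomial schemes in \cite[Section~4]{NS} is a separate result, with an
independent proof, and is not discussed here.)

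The proof of (\ref{NSbound}) in \cite{NS} attaches a positive semidefinite matrix to each
degree $k\leq s$. It shows that the positive eigenspaces of these matrices span
$\mathbb{R}^X$, and then, by expanding the eigenvectors of one matrix in those of the others,
that some of these spaces are redundant.
Xu, Xu and Yu \cite{XXY} used the same steps for antipodal sets.
We are not aware of another proof.

In this paper, we prove (\ref{NSbound}) without matrices or eigenspaces.
Koornwinder's method \cite{Koornwinder} gives (\ref{absolute}) by exhibiting $|X|$ linearly
independent functions in a space of dimension $h_0+\cdots+h_s$.
We show that their span has zero intersection with the sum of those spaces of harmonics whose
dimensions are missing from (\ref{NSbound}). The verification is the single line
(\ref{key}) below.

The idea of improving a dimension bound by enlarging an independent family is due to
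Blokhuis \cite{Blokhuis}, who applied it to Euclidean $2$-distance sets; see also \cite{BBS}.
The role of the condition $f_j\neq 1/|X|$ was found by Nozaki and Suda, and our deduction of
(\ref{NScor}) shortens the double count in \cite[Lemma~2.6]{NS}.
Our contribution is the proof of Theorem~\ref{main}; the bounds themselves are known.
The proof uses only the addition formula and Lemma~\ref{quad}, a standard property of designs
which we also prove.

\section{Preliminaries}\label{prelim}

\subsection{Two-point-homogeneous spaces}
Our setting is that of \cite{NS}; see also \cite[Chapter~9]{CS}.
Let $M$ be a compact metric space, and let $\tau(x,y)$ be a real function of the distance
between $x$ and $y$. The space $M$ is two-point-homogeneous if it has a group action whose
orbits on $M\times M$ are the level sets of $\tau$.
In particular, $\tau$ takes one value $\tau_0$ on the diagonal, and takes it nowhere else.
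Let $\mu$ be the invariant probability measure, and put
$(u,v)=\int_M u\overline{v}\,d\mu$.

The space $L^2(M)$ is the orthogonal sum of the spaces $V_0,V_1,\ldots$ of spherical
harmonics, where $V_0$ consists of the constants. Put $h_k=\dim V_k$.
An orthonormal basis $\{\phi_{k,a}\}$ of $V_k$ satisfies the addition formula
\[
\sum_{a=1}^{h_k}\phi_{k,a}(x)\overline{\phi_{k,a}(y)}=\Phi_k(\tau(x,y)),
\qquad \Phi_k(\tau_0)=h_k.
\]
As in \cite{NS}, the zonal spherical function $\Phi_k$ is assumed to be a real polynomial of
degree $k$. For $M=S^{m-1}$, the function $\tau$ is the Euclidean inner product and $\Phi_k$
is a Gegenbauer polynomial.

For a polynomial $G=\sum_k g_k\Phi_k$ and $x\in M$, define the function $G_x$ on $M$ by
$G_x(y)=G(\tau(y,x))$. The addition formula reads
$G_x=\sum_{k,a}g_k\overline{\phi_{k,a}(x)}\,\phi_{k,a}$. Hence $G_x$ lies in
$V_0\oplus\cdots\oplus V_{\deg G}$, and
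\begin{equation}\label{rep}
(G_x,v)=g_j\overline{v(x)}\qquad (v\in V_j).
\end{equation}
In particular, $\int_M G_x\,d\mu=g_0$ for every $x$.

\subsection{Distance sets and $t$-designs}
Let $X$ be a finite nonempty subset of $M$, and let $A(X)$ be the set of values of $\tau$ on
pairs of distinct points of $X$. If $|A(X)|=s$, then $X$ is an $s$-distance set, and its
annihilator polynomial is
\[
F(z)=\prod_{\alpha\in A(X)}\frac{z-\alpha}{\tau_0-\alpha}=\sum_{k=0}^s f_k\Phi_k(z).
\]
Thus $F_x(y)=\delta_{x,y}$ for $x,y\in X$.

For a polynomial $G=\sum_k g_k\Phi_k$, put
\[
\Delta(G)=\frac{1}{|X|^2}\sum_{x,y\in X}G(\tau(x,y))-g_0.
\]
The set $X$ is a $t$-design if $\sum_{x,y\in X}\Phi_k(\tau(x,y))=0$ for $1\leq k\leq t$, or
equivalently, if the linear functional $\Delta$ vanishes on all polynomials of degree at most
$t$. It has strength $t$ if, in addition, $\Delta(\Phi_{t+1})\neq0$. In that case
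$\Delta(G)\neq 0$ for every $G$ of degree exactly $t+1$.

The following fact is well known \cite[Theorem~5.3]{DGS}. On the sphere, it just says that the
polynomial $u\overline{v}$ has the same mean on $X$ as on $S^{m-1}$.

\begin{lemma}\label{quad}
Let $X$ be a $t$-design in $M$. If $u\in V_k$, $v\in V_l$ and $k+l\leq t$, then
$\sum_{x\in X}u(x)\overline{v(x)}=|X|\,(u,v)$.
\end{lemma}
\begin{proof}
Let $\nu$ be the uniform probability measure on $X$ minus $\mu$.
Since $\int_M G_x\,d\mu=g_0$ for every $x$, we have
$\Delta(G)=\iint G(\tau(x,y))\,d\nu(x)\,d\nu(y)$.
The addition formula for $\Phi_k$ and its complex conjugate for $\Phi_l$ give
\[
0=\Delta(\Phi_k\Phi_l)
=\sum_{a,b}\Bigl|\int\phi_{k,a}\overline{\phi_{l,b}}\,d\nu\Bigr|^2 .
\]
Every term vanishes, so $\int u\overline{v}\,d\nu=0$.
\end{proof}

\section{Bounds on $s$-distance sets with strength $t$}
We now prove the main theorem.

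\begin{theorem}\label{main}
Let $X$ be an $s$-distance set and a $t$-design in $M$, where $0\leq t\leq 2s$.
Let $J$ be the set of integers $j$ such that $0\leq j\leq t/2$ and $f_j\neq 1/|X|$. Then
\begin{equation}\label{bound}
|X|\leq\sum_{k=0}^s h_k-\sum_{j\in J}h_j.
\end{equation}
In particular, $(\ref{NSbound})$ holds if $t=2s-i$ with $2\leq i\leq 2s$.
\end{theorem}
\begin{proof}
Consider the subspaces
\[
U=\operatorname{span}\{F_x\mid x\in X\},\qquad W=\bigoplus_{j\in J}V_j
\]
of $V_0\oplus\cdots\oplus V_s$. Since $F_x(y)=\delta_{x,y}$ on $X$, we have $\dim U=|X|$, and
$u=\sum_{x\in X}u(x)F_x$ for each $u\in U$. It suffices to show that $U\cap W=\{0\}$.

Let $u\in U\cap W$, $j\in J$ and $v\in V_j$. Both $u$ and $v$ involve only degrees at most
$t/2$, so (\ref{rep}) and Lemma~\ref{quad} give
\begin{equation}\label{key}
(u,v)=\sum_{x\in X}u(x)\,(F_x,v)=f_j\sum_{x\in X}u(x)\overline{v(x)}=|X|f_j\,(u,v).
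\end{equation}
As $|X|f_j\neq1$, we get $(u,v)=0$. Thus $u\in W$ is orthogonal to $W$, and $u=0$.

For $t=2s-i$, the right side of (\ref{NSbound}) is $\sum_{k=0}^s h_k$ with only the terms
$h_j$, $j\in J$, $j>s-i$, removed. Hence (\ref{bound}) implies (\ref{NSbound}).
\end{proof}

\begin{corollary}[{\cite[Corollary~3.6]{NS}}]\label{cor}
If $X$ is an $s$-distance set in $M$ with strength $t=2s-i$, and $2\leq i\leq s+1$, then
$(\ref{NScor})$ holds.
\end{corollary}
\begin{proof}
Put $j=s-i+1$, so that $0\leq j\leq t/2$. The polynomial $G=F\Phi_j$ has degree $t+1$,
vanishes on $A(X)$, and takes the value $h_j$ at $\tau_0$.
By (\ref{rep}), $g_0=(F_x,(\Phi_j)_x)=f_jh_j$. Therefore
\begin{equation}\label{coef}
0\neq\Delta(G)=h_j\Bigl(\frac{1}{|X|}-f_j\Bigr).
\end{equation}
So $j\in J$, and Theorem~\ref{main} applies.
\end{proof}

The same two computations cover antipodal sets, that is, sets $X\subset S^{m-1}$ with $X=-X$.

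\begin{corollary}\label{anti}
Let $X\subset S^{m-1}$ be an antipodal $s$-distance set with strength $t$.
If $r\in\{s-1,s\}$ and $r-1\leq t\leq 2r-2$, then
\[
|X|\leq 2\binom{m+r-1}{r}-2h_{t-r+1}.
\]
\end{corollary}
\begin{proof}
Let $Y$ contain one point from each pair $\pm x$ in $X$, and redefine
\[
F(z)=z^{r-s+1}\prod_{\alpha\in A(X)\setminus\{-1\}}\frac{z-\alpha}{1-\alpha}
=\sum_{k=0}^r f_k\Phi_k(z).
\]
Then $F_x(y)=\delta_{x,y}$ for $x,y\in Y$.
The set $A(X)\setminus\{-1\}$ is symmetric about $0$, so $F$ has the parity of its degree $r$.
Hence $U=\operatorname{span}\{F_x\mid x\in Y\}$ is a $|Y|$-dimensional subspace of
$P=V_r\oplus V_{r-2}\oplus\cdots$, and $\dim P=\binom{m+r-1}{r}$.

Put $j=t-r+1$, so that $0\leq j\leq t/2<r$. The strength of an antipodal set is odd, so
$j\equiv r\pmod 2$ and $V_j\subset P$.
The polynomial $F\Phi_j$ of degree $t+1$ is even, and so is $u\overline{v}$ for $u,v\in V_j$.
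An even function has the same mean on $Y$ as on $X$. Therefore (\ref{coef}) holds with $Y$ in
place of $X$, and so does (\ref{key}) for $u\in U\cap V_j$ and $v\in V_j$.
The first gives $|Y|f_j\neq1$, and the second then gives $U\cap V_j=\{0\}$.
Hence $|Y|+h_j\leq\dim P$.
\end{proof}

\begin{remark}
For even $r$, this is the bound of \cite[Corollary~3.8]{NS}, obtained there by passing to the
real projective space. For odd $r=s-1$, it is the bound of \cite[Theorem~1.1]{XXY}.
\end{remark}

\section{Examples}
The two extremal sets given in \cite{NS} show that the dimension counts above can be exact.

\begin{example}
The Leech lattice yields a set $X$ of $2025$ points in $S^{21}$ with strength $4$ and
$A(X)=\{7/22,-1/44,-4/11\}$. Its annihilator polynomial is
\[
F=\frac{1}{2025}\Bigl(\Phi_0+\Phi_1+\frac{11}{20}\Phi_2+\frac{121}{130}\Phi_3\Bigr),
\]
so $J=\{2\}$. Here $(h_0,h_1,h_2,h_3)=(1,22,252,2002)$. The $2025$ functions $F_x$ and a basis
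of $V_2$ therefore form a basis of the $2277$-dimensional space $V_0\oplus\cdots\oplus V_3$.
\end{example}

\begin{example}
For the $20$ vertices of the dodecahedron in $S^2$, we have $s=t=5$.
Take $r=4$ in Corollary~\ref{anti}. Then $\dim U=10$, $h_2=5$ and $\dim P=15$, so
$P=U\oplus V_2$.
\end{example}

\end{document}
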